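\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\scc}{\operatorname{scc}}

\title{\textbf{Grafted snarks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abreu, Kaiser, Labbate and Mazzuoccolo proved, with the help of a computer, that four perfect matchings never cover a treelike snark. We ask how many edges of a snark they can be forced to miss. For every odd $k$ we construct a snark on $32k+2$ vertices for which the least number of missed edges is exactly $k$, asymptotically one edge in $48$. Infinitely many of these graphs (called \emph{grafted snarks}) have no cycle cover shorter than $(\frac43+\frac1{64})m-1$, where $m$ is the number of edges. This improves the constant $\frac1{69}$ of M\'a\v{c}ajov\'a and \v{S}koviera. The method also gives a short proof of a quantitative form of the theorem on treelike snarks. No computer is used.
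\end{abstract}

\section{Introduction}\label{intro}

Graphs in this paper are finite. A \emph{snark} is a cyclically $4$-edge-connected cubic graph of girth at least five that has no proper $3$-edge-colouring.

The \emph{excessive index} $\chi'_e(G)$ of a bridgeless cubic graph $G$ is the smallest number of perfect matchings whose union is $E(G)$. Berge conjectured that it never exceeds five, and this is equivalent to the Berge--Fulkerson Conjecture~\cite{M}. Following Steffen~\cite{St}, we write $\mu_4(G)$ for the smallest number of edges lying outside a union of four perfect matchings. Thus $\chi'_e(G)\ge5$ means precisely that $\mu_4(G)\ge1$.

Snarks with this property are rare. Up to order $36$ there are only two, the Petersen graph and a graph of order $34$~\cite{BGHM,Ha}. An infinite family was found by Esperet and Mazzuoccolo~\cite{EM}. A second one consists of the treelike snarks of Abreu, Kaiser, Labbate and Mazzuoccolo~\cite{AKLM}, whose main theorem states that these have excessive index at least five. M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS1} removed the computer from the proof, extended the theorem to the larger class of Halin snarks, and obtained a snark with $\mu_4\ge1$ of every even order $n\ge42$. In~\cite{MS2} they gave another construction, the heavy superposition.

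The strongest quantitative result that we know in this area concerns the length $\scc(G)$ of a shortest cycle cover. A bridgeless cubic graph with $m$ edges has $\scc(G)\ge\frac43m$, with equality whenever $\mu_4(G)=0$~\cite{St}. Disproving a conjecture from~\cite{BGHM}, M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS3} found infinitely many cyclically $4$-edge-connected cubic graphs with $\scc(G)\ge(\frac43+\frac1{69})m$. Linear growth of $\mu_4$ is implicit in~\cite{MS2,MS3}, but we know of no explicit bound in the literature. The corresponding question for three perfect matchings is treated in~\cite{MM}.

The paper is organised as follows. In Section~\ref{grafted} we construct the \emph{grafted snarks}, and in Section~\ref{labels} we prove the three lemmas on which all our bounds rest. Section~\ref{index} begins with treelike snarks: we reprove the main theorem of~\cite{AKLM} and show that $\mu_4$ grows with the branching of the underlying tree. We then prove our main result, Theorem~\ref{main}. For every odd $k$ it provides a snark with $m=48k+3$ edges and
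\[
\mu_4(G)=k=\frac{m-3}{48}.
\]
It follows that for every even $n\ge42$ some snark of order $n$ has $\mu_4\ge\max\{1,(n-72)/32\}$. In Section~\ref{cycles} we show that infinitely many grafted snarks satisfy
\[
\scc(G)\ge\frac43m+\frac{m-19}{64}.
\]
Section~\ref{tables} contains the tables needed for the upper bound in Theorem~\ref{main}.

Several ingredients come from earlier work. Our blocks and caps are the two parts of the Petersen fragment of~\cite{Ha,AKLM}. The use of flows, the behaviour of a block (Lemma~\ref{block}) and the enlarged caps are due to M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS1}, and the idea of counting doubly covered edges around such pieces is taken from~\cite{MS2}. What we add is the use of a single vertex to control three blocks at once (Lemmas~\ref{guard} and~\ref{triple}), and a construction that packs such triples tightly.

We do not determine the optimal constants. The Berge--Fulkerson Conjecture would give $\mu_4(G)\le m/15$ by averaging, and the gap between $\frac1{48}$ and $\frac1{15}$ remains. Moreover, all our graphs have cyclic $4$-edge-cuts. We leave open whether any cyclically $5$-edge-connected snark other than the Petersen graph has excessive index at least five.

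\section{Preliminaries}\label{prelim}

For a set $X$ of vertices, $\delta(X)$ is the set of edges with exactly one end in $X$. We use the same notation for a single vertex or a subgraph. If $x$ is a function on edges and $F$ is a set of edges, then $x(F)=\sum_{e\in F}x(e)$. A \emph{cycle} is a subgraph with all degrees even, and a \emph{circuit} is a connected $2$-regular subgraph. A \emph{cycle cover} is a family of cycles containing every edge, and its \emph{length} is the sum of their numbers of edges.

A nonempty set $X$ that induces a forest in a cubic graph has $|\delta(X)|\ge|X|+2$. Hence a cubic graph is cyclically $4$-edge-connected if $|\delta(X)|\ge4$ whenever $X$ and its complement both have at least two vertices, and the converse holds as well.

A \emph{block} consists of a circuit $d_0d_1\dots d_7$, the chords $d_1d_5$ and $d_3d_7$, and a loose half-edge at each of $d_0,d_2,d_4,d_6$. The half-edges at $d_0,d_4$ form one \emph{connector} of the block and those at $d_2,d_6$ form the other. When the block lies in a graph, the corresponding pairs of edges are also called connectors. Attaching a new vertex to each connector and joining the two new vertices produces the Petersen graph. Consequently, a nonempty subset $A$ of a block has $|\delta(A)|\ge3$, and $|\delta(A)|\ge4$ if $|A|\ge2$.

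A \emph{cap} is a path $aya'$ placed between two blocks: each of $a$ and $a'$ is joined to one half-edge from a connector of the first block and to one half-edge from a connector of the second. The vertex $y$ will always be a leaf of a tree.

In these terms, the \emph{treelike snark} of~\cite{AKLM} is obtained as follows. Take a plane tree $T_0$ with all degrees $1$ or $3$ and at least three leaves. Put a block between any two cyclically consecutive leaves, and extend each leaf to a cap between the two neighbouring blocks.

\section{Grafted snarks}\label{grafted}

Let $T$ be a tree with all degrees $1$ or $3$, properly coloured black and white so that every leaf is white. A \emph{grafted snark} $G(T)$ is any graph obtained from $T$ by the following procedure:
\begin{itemize}
\item for each black vertex $v$ and each pair of edges at $v$, take a new block and assign one of its connectors to each edge of the pair; thus $v$ has three blocks, and every edge of $T$ has two connectors;
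\item extend each leaf $y$ to a cap $aya'$, using the two connectors of the edge at $y$;
\item for each white vertex $y$ of degree $3$, add four vertices $z_1,\dots,z_4$, and for each of the three edges at $y$, join its four half-edges to $z_1,\dots,z_4$, one to each, in any order.
\end{itemize}
The set $\{y,z_1,\dots,z_4\}$ in the last step is a \emph{junction}.

If $T$ has $k$ black vertices, then it has $3k$ edges. Counting them from the white side, we find $(k-1)/2$ junctions and $3(k+1)/2$ leaves. The order of $G(T)$ is therefore
\[
25k+5\cdot\frac{k-1}2+3\cdot\frac{3(k+1)}2=32k+2 .
\]
Every odd $k$ occurs: start from $K_{1,3}$, and repeatedly attach to a leaf two black vertices with two new leaves each. For $k=1$ we get the treelike snark of order $34$.

To reach other orders, we may \emph{enlarge} one cap, as in~\cite{MS1}. Let $H$ be a cyclically $4$-edge-connected bipartite cubic graph of girth at least $6$, and delete the vertices of a path $h_1h_0h_2$ from it. Put the rest of $H$ in place of the cap. The two connectors take over the edges formerly incident with $h_1$ and $h_2$, respectively, and the black neighbour of the leaf takes over the third edge of $h_0$. The order increases by $|V(H)|-6$. Caps are not enlarged unless we say so.

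\begin{proposition}\label{snark}
The graph $G(T)$, with or without an enlarged cap, has girth $5$ and is cyclically $4$-edge-connected.
\end{proposition}

\begin{proof}
No edge joins two blocks, and a vertex outside a block has at most one neighbour in it. The vertices outside the blocks induce a forest, except that an enlarged cap may hang on this forest by a single edge. A block has girth $5$, and the vertices $d_0,d_2,d_4,d_6$ are pairwise nonadjacent. So a circuit that enters and leaves a block has at least three vertices in it and two outside it. The girth is thus $5$.

Let $G^*$ be obtained by contracting each block to a vertex. For an edge $e$ of $T$, let $R_e$ be the part of $G^*$ built on the component of $T-e$ that contains the white end $y$ of $e$. We claim that the two blocks with a connector assigned to $e$ are joined by two edge-disjoint paths through $R_e$. This is clear for a cap, and for an enlarged cap it holds because $H-h_0$ is $2$-connected. If $y$ is in a junction, let $v'y\ne e$ be an edge of $T$, and let $D',D''$ be the blocks with a connector assigned to it. Apply induction to the other two edges at $v'$. It gives two edge-disjoint paths from $D'$ to $D''$ that pass through the third block of $v'$ and avoid the junction. Each $z_i$ is adjacent to $D'$ or $D''$. Hence $z_1,\dots,z_4$ can be linked in any two prescribed pairs by edge-disjoint paths, and the claim follows.

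Consider a cut of $G^*$ with at most three edges. By the claim, two blocks of the same black vertex are joined by four edge-disjoint paths, so they lie on the same side. If two black vertices have a common neighbour in $T$, the vertices $z_1,\dots,z_4$ give four edge-disjoint paths between their triples of blocks. So all blocks lie on one side. Let $Y$ be the other side, and split it into its parts inside and outside the enlarged cap, if there is one. Each nonempty part is left by at least three edges, and by at least four unless it is a single vertex. At most one edge joins the two parts. Therefore $|Y|\le1$.

Now suppose that $|\delta(X)|\le3$ in $G(T)$, with at least two vertices on each side. By the previous paragraph, the cut splits some block $D$. One of the two parts of $D$, say $A\subseteq X$, is incident with $h\le2$ edges of $\delta(D)$. Let $c$ be the number of edges between $A$ and $D-A$. If $|A|=1$ then $h\le1$ and $c+h=3$; otherwise $c+h\ge4$. In both cases $c\ge2\ge h$. It follows that no other block is split and that $|\delta(X\setminus A)|\le3$. Hence $X\setminus A$ is empty or is a single vertex outside the blocks. In the first case $|\delta(X)|=c+h\ge4$, and in the second $|\delta(X)|\ge3+3-2=4$. This is a contradiction.
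\end{proof}

By Theorem~\ref{main} below, these graphs are not $3$-edge-colourable, so they are indeed snarks.

\section{Labellings}\label{labels}

A \emph{labelling} $\varphi$ of a cubic graph assigns a finite set of symbols to each edge, so that every symbol occurs on an even number of the edges at each vertex. We add labels by symmetric difference. The labels on any cut $\delta(X)$ then sum to $\emptyset$. In particular, the two connectors of a block $D$ have the same sum, which we call the \emph{value} $s(D)$.

An edge is \emph{heavy} if its label has size $2$. A vertex is \emph{neat} if its edges have labels $\{i\}$, $\{j\}$, $\{i,j\}$ for some $i\ne j$. A block is \emph{clean} if its eight vertices are neat, and \emph{idle} if it is clean and has value $\emptyset$.

The first lemma restates the well-known fact that the Petersen graph has no cycle cover of length $20$.

\begin{lemma}\label{petersen}
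No labelling of the Petersen graph makes all vertices neat.
\end{lemma}

\begin{proof}
Otherwise the heavy edges form a perfect matching, and each of them joins the two $5$-circuits of the complementary $2$-factor. The edges carrying a given symbol form disjoint circuits in which heavy and other edges alternate. Such a circuit has an even number of heavy edges, so its length is divisible by $4$ and must be $8$. But the lengths of all these circuits add up to $10+2\cdot5=20$.
\end{proof}

\begin{lemma}[cf.~\cite{MS1}]\label{block}
Let $D$ be a clean block. Then
\begin{enumerate}[(i)]
\item $|s(D)|\ne1$,
\item if $D$ is not idle, then at least two edges of $\delta(D)$ are heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $D$ to the Petersen graph and give the edge between the two new vertices the label $s(D)$. All labels on $\delta(D)$ have size $1$ or $2$. If $s(D)=\{i\}$, then each connector has labels of the form $\{j\},\{i,j\}$. Both new vertices are then neat, contrary to Lemma~\ref{petersen}.

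Each of the eight vertices of $D$ meets one heavy edge, so $\delta(D)$ contains an even number of heavy edges. If it contains none and $s(D)\ne\emptyset$, then each connector has two distinct labels of size $1$. Again both new vertices are neat.
\end{proof}

We say that a vertex $v$ \emph{guards} three blocks $D_1,D_2,D_3$ if its edges can be named $e_1,e_2,e_3$ so that, whenever $\{i,j,l\}=\{1,2,3\}$, the edge $e_i$, a connector of $D_j$ and a connector of $D_l$ together form a cut $\delta(X)$. In this situation,
\begin{equation}\label{cut}
\varphi(e_i)=s(D_j)+s(D_l).
\end{equation}
In a grafted snark, every black vertex guards its three blocks. In a treelike snark, every vertex of degree $3$ in $T_0$ guards the blocks lying in the three regions around it.

\begin{lemma}\label{guard}
Let a neat vertex guard $D_1,D_2,D_3$, and let $s(D_1)=\emptyset$. Then $D_2$ or $D_3$ has a value of size $1$, and so is not clean.
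\end{lemma}

\begin{proof}
By~\eqref{cut}, $s(D_2)$ and $s(D_3)$ are the labels of two edges at a neat vertex, so one of them has size $1$. Now use Lemma~\ref{block}(i).
\end{proof}

\section{Excessive index}\label{index}

Fix perfect matchings $M_1,\dots,M_4$ of a cubic graph. The \emph{weight} $w(e)$ of an edge is the number of indices $i$ with $e\in M_i$, and its \emph{excess} is $x(e)=w(e)-1$. The edge is \emph{uncovered} if $w(e)=0$. At every vertex $u$ we have $x(\delta(u))=1$. Adding this equation at $a$ and $a'$ and subtracting it at $y$, we see that if $aya'$ is a cap and $e$ is the tree edge at $y$, then
\begin{equation}\label{cap}
\text{the four edges from the cap to blocks have total excess }1+x(e).
\end{equation}

As in~\cite{St,MS1}, the matchings determine a labelling. Let $\varphi(e)$ be the set $\{i:e\in M_i\}$ if $w(e)$ is odd, and its complement in $\{1,2,3,4\}$ if $w(e)$ is even. Thus $i\in\varphi(e)$ exactly when $e$ lies in an even number of the three matchings $M_j$, $j\ne i$. At each vertex this happens for none or two of the edges, as required. Edges of weight $0,1,2,3,4$ have labels of size $4,1,2,3,0$, respectively. A vertex with no uncovered edge has weights $1,1,2$ and is neat. By Lemma~\ref{block}(ii),
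\begin{equation}\label{two}
x(\delta(D))\ge2\quad\text{if the block $D$ meets no uncovered edge and is not idle.}
\end{equation}

We begin with treelike snarks. A \emph{cherry} of $T_0$ is a vertex adjacent to at least two leaves. A \emph{branch} is a component of $T_0-e$ for some edge $e$.

\begin{theorem}\label{treelike}
Let $G$ be a treelike snark whose tree $T_0$ has $b$ pairwise disjoint branches containing at least three cherries each. Then $\mu_4(G)\ge\max\{1,b/2\}$.
\end{theorem}

\begin{proof}
Suppose first that no edge is uncovered. All vertices are neat and every block is guarded, so by Lemma~\ref{guard} no block is idle. Let $T_0$ have $p$ leaves, and let $L$ be the set of its edges at leaves. By~\eqref{two} and~\eqref{cap},
\[
2p\le\sum_D x(\delta(D))=p+x(L).
\]
Hence all edges of $L$ have weight $2$. This is impossible at a cherry, so $\mu_4(G)\ge1$.

Now take a branch with at least three cherries. Let it contain $p$ leaves of $T_0$, with set of tree edges $L$, and let $D_0,\dots,D_p$ be the blocks next to these leaves, in order. Suppose that no uncovered edge meets the branch, its caps or these blocks. Each $D_i$ is guarded by a vertex of the branch, together with two other blocks from the list. So none of them is idle. The outer connectors of $D_0$ and $D_p$ have total excess at most $4$, whence
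\[
2(p+1)\le p+x(L)+4 .
\]
Thus $x(L)\ge p-2$, while the three cherries give $x(L)\le p-3$. Each of the $b$ branches therefore accounts for an uncovered edge. A block is next to only two leaves, so no edge is counted more than twice.
\end{proof}

For instance, if all $p\ge24$ leaves of $T_0$ are at the same distance from a central vertex, then $\mu_4(G)\ge p/16$.

We turn to grafted snarks. The next lemma says that each uncovered edge saves at most two units of excess.

\begin{lemma}\label{triple}
Let $v$ be a black vertex of a grafted snark, possibly with an enlarged cap, and let $D_1,D_2,D_3$ be its blocks. If $u(v)$ uncovered edges meet $v$ or these blocks, then
\[
\sum_{i=1}^3x(\delta(D_i))\ge6-2u(v).
\]
\end{lemma}

\begin{proof}
Let $u_0$ uncovered edges meet $v$, and let $u_i$ meet $D_i$, so that $u(v)=u_0+u_1+u_2+u_3$. Put $X_i=x(\delta(D_i))$. A perfect matching contains an even number of the four edges of $\delta(D_i)$, so $X_i$ is even. Clearly $X_i\ge-u_i$. These two facts give $X_i\ge2-2u_i$ whenever $u_i\ge1$. By~\eqref{two}, the same holds when $u_i=0$, unless $D_i$ is idle. An idle block has $u_i=0$ and $X_i\ge0$. With $q$ denoting the number of idle blocks, we obtain
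\begin{equation}\label{idle}
X_1+X_2+X_3\ge6-2(u_1+u_2+u_3)-2q .
\end{equation}
We are done if $q\le u_0$.

If two blocks are idle, then by~\eqref{cut} an edge at $v$ has label $\emptyset$, that is, weight $4$. The other two edges at $v$ are then uncovered and have nonempty labels, so $q=u_0=2$.

The only case left is $q=1$ and $u_0=0$. Here $v$ is neat, and Lemma~\ref{guard} gives a block $D_j$ with $|s(D_j)|=1$ and $u_j\ge1$. The two weights on a connector of $D_j$ have odd sum. They are not $0$ and $1$, since labels of sizes $4$ and $1$ add up to a set of size $3$. So each connector has excess at least $1$, and $X_j\ge2\ge4-2u_j$. This is better by $2$ than the bound used in~\eqref{idle}, which makes up for the idle block.
\end{proof}

\begin{theorem}\label{main}
Let $T$ have $k$ black vertices.
\begin{enumerate}[(i)]
\item Every grafted snark $G(T)$, with or without an enlarged cap, has $\mu_4(G(T))\ge k$.
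\item Some grafted snark $G(T)$, of order $32k+2$, has $\mu_4(G(T))=k$ and $\chi'_e(G(T))=5$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The graph $G^*$ obtained by contracting the blocks is bipartite. One class, $V^+$, consists of the black vertices and all vertices $a,a',z_i$. The other consists of the $3k$ blocks and the set $V^-$ of white vertices. In an enlarged cap, the vertices from the colour class of $h_0$ go to $V^+$ and the others to $V^-$. Counting the edges of $G^*$ from both sides gives $3|V^+|=3|V^-|+12k$. Counting their excess in the same way gives
\[
\sum_Dx(\delta(D))=|V^+|-|V^-|=4k .
\]
By Lemma~\ref{triple}, the left-hand side is at least $6k-2\sum_vu(v)$, so $\sum_vu(v)\ge k$. No edge is counted for two different black vertices. Hence at least $k$ edges are uncovered.

(ii) Colour the edges of $T$ properly with three \emph{types} $\alpha,\beta,\gamma$. Section~\ref{tables} gives a \emph{standard labelling} of a black vertex and its three blocks $D^0,D^1,D^2$. It also shows how this labelling extends to a cap on an edge of any type, and how three copies of it, with suitably permuted symbols, fit together at a junction.

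Root $T$ at a black vertex, give this vertex the standard labelling, and move away from the root. On reaching a leaf or a junction, permute the symbols in the appropriate table so that it agrees with the labels already present, and join the half-edges as the table prescribes. At a junction this determines a permuted standard labelling for each of the two new black vertices. Since $T$ is a tree, no conflict arises.

In the resulting labelling of a graph $G(T)$, the edge $d_4d_5$ of each block $D^1$ has label $\{1,2,3,4\}$, and at each of its ends the other two labels are complementary pairs. All other vertices are neat. Let $M_i$ consist of the edges labelled $\{i\}$ and the heavy edges whose label does not contain $i$. Then $M_1,\dots,M_4$ are perfect matchings, and they miss exactly the $k$ edges $d_4d_5$.

It remains to find a perfect matching containing these $k$ edges. Choose:
\begin{itemize}
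\item all edges of $T$ of type $\alpha$;
\item the edges $d_0d_1,d_2d_3,d_4d_5,d_6d_7$ of each block $D^1$;
\item in a cap of type $\alpha$, the edges from $a$ to $D^0$ and from $a'$ to $D^2$;
\item in a cap of type $\beta$ (respectively $\gamma$), the edge $ya'$ and the edge from $a$ to $D^0$ (respectively $D^2$);
\item in a junction, the edges at $z_1,z_2,z_3,z_4$ in the columns $\gamma,\alpha,\alpha,\beta$ of its table, respectively.
\end{itemize}
Every vertex outside the blocks $D^0$ and $D^2$ is now matched exactly once, and each connector of these blocks contains exactly one chosen edge. The two matched vertices of such a block are $d_i$ and $d_{i+2}$ for some even $i$, with indices modulo $8$. The edges $d_{i+1}d_{i+5}$, $d_{i+3}d_{i+4}$ and $d_{i+6}d_{i+7}$ complete the matching.
\end{proof}

\begin{corollary}\label{orders}
For every even $n\ge42$ there is a snark $G$ of order $n$ with
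\[
\mu_4(G)\ge\max\Bigl\{1,\frac{n-72}{32}\Bigr\}.
\]
\end{corollary}

\begin{proof}
Let $k$ be the largest odd integer with $32k+10\le n$. Then $k\ge1$ and $n\le32k+72$. Put $N=(n-32k+4)/2$, so that $N\ge7$. Let $H$ have vertices $i$ and $i'$ for $i\in\mathbb Z_N$, with $i$ adjacent to $i'$, $(i+1)'$ and $(i+3)'$. This graph is connected, bipartite and vertex-transitive. It has no $4$-circuit, because $\pm1,\pm2,\pm3$ are distinct modulo $N$. The cyclic edge-connectivity of a connected vertex-transitive cubic graph equals its girth~\cite{NS}, so $H$ can be used to enlarge a cap. Doing so in a grafted snark with $k$ black vertices gives order $32k+2N-4=n$. Apply Proposition~\ref{snark} and Theorem~\ref{main}(i).
\end{proof}

\section{Shortest cycle covers}\label{cycles}

Call a black vertex of $T$ \emph{inner} if it is adjacent to no leaf, and \emph{outer} if it is adjacent to exactly two. In this section, all black vertices are inner or outer. One such tree has a single junction and three outer vertices. Given any such tree, we obtain a larger one by turning both leaves at an outer vertex into junctions with two new outer vertices each. After $r$ steps there are $r$ inner vertices, $3r+3$ outer vertices and $2r+1$ junctions. We write $T_r$ for any tree obtained in this way. The graph $G(T_r)$ has $k=4r+3$ black vertices and $m=192r+147$ edges.

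\begin{theorem}\label{scc}
For every $r\ge0$, a grafted snark $G(T_r)$ with $m$ edges satisfies
\[
\scc(G(T_r))\ge\frac43m+3r+2=\frac43m+\frac{m-19}{64}.
\]
\end{theorem}

\begin{proof}
Let $C_1,\dots,C_t$ be a cycle cover. Then $\varphi(e)=\{i:e\in C_i\}$ is a labelling with no empty label. This time put $x(e)=|\varphi(e)|-1\ge0$. The sizes of the three labels at a vertex $u$ have an even sum, so
\[
x(\delta(u))=1+2\varepsilon(u)
\]
for an integer $\varepsilon(u)\ge0$. Moreover, $\varepsilon(u)=0$ exactly when $u$ is neat. The length of the cover is $\frac43m+\varepsilon$, where $\varepsilon=\sum_u\varepsilon(u)$.

The \emph{territory} of a black vertex $v$ consists of $v$, its three blocks, and the caps at the leaves adjacent to $v$. Let $\varepsilon_v$ be the sum of $\varepsilon(u)$ over the territory, and let $\sigma(v)$ be the sum of $x(e)$ over the edges leaving it. The territories and junctions partition the vertex set. Every edge leaving a territory ends in a junction, and every edge at a vertex of a junction comes from a territory. Thus, if $\varepsilon_J$ is the sum of $\varepsilon(u)$ over all junctions,
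\begin{equation}\label{total}
\sum_v\sigma(v)=5(2r+1)+2\varepsilon_J .
\end{equation}

We first show that $\sigma(v)\ge3-2\varepsilon_v$ if $v$ is outer. Five edges leave its territory, and their labels sum to $\emptyset$. So $\sigma(v)$ is odd, and hence at least $1$. This settles the case $\varepsilon_v\ge1$. Let $\varepsilon_v=0$. By Lemma~\ref{guard}, none of the three blocks is idle, so by Lemma~\ref{block} the twelve edges leaving them have total excess at least $6$. The vertices of the caps are neat, so~\eqref{cap} applies. As $v$ is neat too, the eight edges going to the two caps have total excess at most $3$. Therefore $\sigma(v)\ge3$.

Next we show that $\sigma(v)\ge7-2\varepsilon_v$ if $v$ is inner. Let $D_1,D_2,D_3$ be its blocks, put $X_i=x(\delta(D_i))$, and let $\eta_i$ be the sum of $\varepsilon(u)$ over $D_i$. Then
\[
\sigma(v)=X_1+X_2+X_3+1+2\varepsilon(v).
\]
We always have $X_i\ge0$, and by Lemma~\ref{block} we have $X_i\ge2-2\eta_i$ unless $D_i$ is idle. If no block is idle, the bound follows. Since no label is empty, \eqref{cut} shows that at most one block is idle, and such a block costs $2$. If $v$ is not neat, this loss is repaid by the term $2\varepsilon(v)$. If $v$ is neat, Lemma~\ref{guard} gives a block $D_j$ with $|s(D_j)|=1$ and $\eta_j\ge1$. Each of its connectors has odd excess, so $X_j\ge2\ge4-2\eta_j$, and the loss is repaid again.

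Substituting both bounds in~\eqref{total}, we get
\[
5(2r+1)+2\varepsilon_J\ge7r+3(3r+3)-2\sum_v\varepsilon_v .
\]
Since $\varepsilon=\varepsilon_J+\sum_v\varepsilon_v$, this says that $\varepsilon\ge3r+2$.
\end{proof}

\section{Explicit labellings}\label{tables}

The following tables are used in the proof of Theorem~\ref{main}(ii). We omit set brackets, so that $13$ stands for $\{1,3\}$. Each table can be verified one vertex at a time.

\subsection{The standard labelling of a black vertex and its blocks}

The three blocks are labelled as follows. The circuit column lists the edges $d_0d_1,d_1d_2,\dots,d_7d_0$ in this order.

\begin{center}
\begin{tabular}{c|c|c|l|c|c}
 & at $d_0,d_4$ & at $d_2,d_6$ & circuit & $d_1d_5$ & $d_3d_7$\\ \hline
$D^0$ & $1,\ 1$ & $3,\ 3$ & $3,\ 13,\ 1,\ 13,\ 3,\ 13,\ 1,\ 13$ & $1$ & $3$\\
$D^1$ & $3,\ 13$ & $14,\ 4$ & $2,\ 1,\ 4,\ 24,\ 1234,\ 34,\ 3,\ 23$ & $12$ & $2$\\
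$D^2$ & $1,\ 2$ & $13,\ 23$ & $14,\ 1,\ 3,\ 4,\ 24,\ 2,\ 3,\ 4$ & $4$ & $34$
\end{tabular}
\end{center}

The three edges at the black vertex receive the following labels and connectors.

\begin{center}
\begin{tabular}{c|c|c|c}
type & label & first connector & second connector\\ \hline
$\alpha$ & $12$ & $3,\ 3$ of $D^0$ & $13,\ 23$ of $D^2$\\
$\beta$ & $1$ & $1,\ 1$ of $D^0$ & $3,\ 13$ of $D^1$\\
$\gamma$ & $2$ & $1,\ 2$ of $D^2$ & $14,\ 4$ of $D^1$
\end{tabular}
\end{center}

\subsection{Caps and junctions}

The standard labelling extends to a cap $aya'$ on an edge of each type as follows.

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
type & tree edge & $ya$ & $ya'$ & from $a$ to blocks & from $a'$ to blocks\\ \hline
$\alpha$ & $12$ & $1$ & $2$ & $3\ (D^0),\ 13\ (D^2)$ & $3\ (D^0),\ 23\ (D^2)$\\
$\beta$ & $1$ & $3$ & $13$ & $1\ (D^0),\ 13\ (D^1)$ & $1\ (D^0),\ 3\ (D^1)$\\
$\gamma$ & $2$ & $4$ & $24$ & $1\ (D^2),\ 14\ (D^1)$ & $2\ (D^2),\ 4\ (D^1)$
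\end{tabular}
\end{center}

In the table for a junction, each column lists the five edges that come from one of the three adjacent black vertices and its blocks. The columns $\alpha$ and $\beta$ carry the standard labelling. The column $\gamma$ carries its image under the permutation $1\mapsto3\mapsto4\mapsto1$.

\begin{center}
\begin{tabular}{c|l|l|l}
 & $\alpha$ & $\beta$ & $\gamma$\\ \hline
$y$ & $12$ & $1$ & $2$\\
$z_1$ & $13\ (D^2)$ & $1\ (D^0)$ & $3\ (D^2)$\\
$z_2$ & $23\ (D^2)$ & $3\ (D^1)$ & $2\ (D^2)$\\
$z_3$ & $3\ (D^0)$ & $13\ (D^1)$ & $1\ (D^1)$\\
$z_4$ & $3\ (D^0)$ & $1\ (D^0)$ & $13\ (D^1)$
\end{tabular}
\end{center}

\end{document}
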